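# Even subalgebras and the structure of unitary groups in characteristic 2

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic 2 and $A$ a finite-dimensional $k$-algebra with involution. The equation $uu^*=1$ defines a group scheme $U_A^{\rm sch}$, which is seldom smooth. When $k$ is perfect, its reduced subscheme $U_A$ is the *unitary group* of $A$. We start from the following result of Serre.

**Theorem A** ([Se 14, cor. 3.3.3 and th. 3.6.1]) – *Suppose $k$ algebraically closed. Then $U_A/U_A^0$ is an elementary abelian $2$-group, and $U_A^0$ has a connected unipotent normal subgroup scheme whose quotient is a product of groups $\mathbf{GL}_n$, $\mathbf{Sp}_{2n}$, $\mathbf{SO}_{2n}$.*

This lists the possible shapes of $U_A$. For a given $A$, it does not give the dimension, the factors which occur, or the components. Even a general description of ${\rm Lie}(U_A)$ is lacking, as is pointed out in [Se 14, 3.1.3]. We determine all these invariants, for every $A$.

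For a subspace $M$ of $A$ stable under the involution, put
$$H(M)=\{x\in M: x^*=x\},\qquad T(M)=\{x+x^*:x\in M\}.$$
Call a subalgebra $B$, not necessarily containing 1, *even* if $B^*=B$ and $xx^*\in T(B)$ for all $x\in B$.

**Theorem B** – *The algebra $A$ has a largest even subalgebra $A^{\rm ev}$. The scheme $U_A^{\rm sch}\cap(1+A^{\rm ev})$ is the largest smooth closed subgroup of $U_A^{\rm sch}$, and its Lie algebra is $H(A^{\rm ev})$. In particular, if $k$ is perfect, then*
$${\rm Lie}(U_A)=H(A^{\rm ev}).$$

The algebra $A^{\rm ev}$ is obtained by taking kernels of semilinear maps at most $\dim A$ times.

Now take $k$ algebraically closed and put $B=A^{\rm ev}$. Every self-dual simple $B$-module $V$ carries an alternating form. In §2.3 and §3.1 we divide these modules into three types, B, C and D, by two linear conditions. Those of type B or D also carry a quadratic form $q_V$.

**Theorem C** – *There is a smooth surjective homomorphism, with unipotent kernel, from $U_A$ onto*
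$$R=\prod_{\{V,V^*\}}\mathbf{GL}(V)\times\prod_{\text{type C}}\mathbf{Sp}(V)\times\prod_{\text{type B}}\mathbf{SO}(q_V\perp t^2)\times\prod_{\text{type D}}\mathbf O(q_V),$$
*where the first product is over the dual pairs of simple $B$-modules which are not self-dual. The quotient of $U_A^0$ by its unipotent radical is $R^0$.*

To describe the components, choose a hermitian idempotent $e\in B$ lifting the unit of $B/{\rm rad}\,B$, and write $e=c+c^*$ with $c\in eBe$. Put $N=(1-e)B(1-e)$ and $Z=eB(1-e)$. For $V$ of type B or D, we shall define a linear map $w_V:Z\to V$.

**Theorem D** – *The character group of $U_A/U_A^0$ is the group of pairs $(\lambda,\Sigma)$, where $\lambda$ is a linear form on $N/(N^2+H(N))$ and $\Sigma$ is a set of simple modules of type B or D, such that:*

(i) $\lambda(b)=\lambda(x)^2$ *whenever $x,b\in N$ and $xx^*=b+b^*$;*

(ii) $\lambda(z^*cz)=\sum_{V\in\Sigma}q_V(w_V(z))$ *for all $z\in Z$.*

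Theorem B is proved in §1. Theorems C and D are proved in §3, after two special cases have been treated in §2. The proofs use neither Theorem A nor the classification of representations by their weights on which it rests. In §4 the results are extended to the stabilizer of any family of tensors of degree $\leqslant2$, quadratic forms included.

The involution of a group algebra carries information which the algebra does not. In §5 we show:

**Theorem E** – *The pairs of $2$-groups with isomorphic group algebras constructed in* [GMR 22] *have non-isomorphic group algebras with involution, over every field of characteristic $2$.*

Here is the relation with earlier work. When 2 is invertible, the radical of $A$ causes no difficulty; see [QSS 79] and [BW 12]. For $A=k[G]$, Theorem B is due to Merkurjev [Se 14, th. 5.1.2], and our smoothness argument is his. The idea of shrinking an algebra until the unitary equations become smooth is familiar for lattices, from Gan–Yu [GY 00] and especially Cho [Ch 18]. The lifting in §2.3 is Wall's [Wa 73], and the construction in §4 extends that of [Se 14, §3.7].

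These theorems complete the structure theory begun in [Se 14], by elementary means. They do not settle the two harder neighbouring problems recalled in §6.4.

*Notations.*

Algebras are finite-dimensional over $k$, and ${\rm char}\,k=2$. A *$*$-subalgebra* is a subspace stable under the product and the involution; it need not contain 1. We put $\tau(x)=x+x^*$ and $\wp(x)=x^2+x$. A simple module over a possibly non-unital algebra $B$ means a simple module over $B/{\rm rad}\,B$. The component group of an algebraic group $G$ is $\pi_0(G)$. In §§2–4 the field $k$ is algebraically closed, and smooth groups are identified with their groups of $k$-points.

## §1 – Even subalgebras

### 1.1. The algebra $A^{\rm ev}$

We shall use constantly the identities
$$(x+y)(x+y)^*=xx^*+yy^*+\tau(xy^*),\qquad y\,\tau(b)\,y^*=\tau(yby^*).\tag{1.1.1}$$

Let $B$ be a $*$-subalgebra. By (1.1.1), the map $B\to B/T(B)$, $x\mapsto xx^*$, is additive and Frobenius-semilinear, and its kernel $I(B)$ is a left ideal of $B$. Hence
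$$D(B)=I(B)\cap I(B)^*$$
is a $*$-subalgebra of $B$. It equals $B$ if and only if $B$ is even.

**Proposition 1.1.2** – *The sequence $A\supset D(A)\supset D(D(A))\supset\cdots$ stabilizes at an even subalgebra $A^{\rm ev}$. Moreover:*

(a) *Every even subalgebra is contained in $A^{\rm ev}$.*

(b) *If $u\in A$ is unitary, then $u+1\in A^{\rm ev}$.*

(c) *The formation of $A^{\rm ev}$ commutes with separable extensions of $k$.*

*Proof.* The first assertion is clear. If $C\subset B$ and $C$ is even, then $C\subset D(B)$; this gives (a) by induction.

For (b), put $x=u+1$. Then $xx^*=x^*x=\tau(x)$. So $x\in B$ implies $x\in D(B)$, and we conclude by induction again.

If $k'/k$ is separable, then $k'^2$ and $k$ are linearly disjoint over $k^2$. The kernel of a Frobenius-semilinear map therefore commutes with extension to $k'$. This gives (c). ∎

### 1.2. Proof of Theorem B

For a $*$-subalgebra $B$, let $U(B)$ be the scheme $U_A^{\rm sch}\cap(1+B)$. It is a closed subgroup scheme of $U_A^{\rm sch}$.

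**Proposition 1.2.1** – *If $B$ is even, then $U(B)$ is smooth, with Lie algebra $H(B)$.*

*Proof.* By (1.1.1), the formula $x\mapsto\tau(x)+xx^*$ defines a morphism from the affine space $B$ to the affine space $T(B)$. Its fibre over 0 is $U(B)$. Its differential at 0 is $\tau$, which is surjective with kernel $H(B)$. Thus $U(B)$ is smooth at the identity, hence everywhere. ∎

Let $G$ be a smooth closed subgroup of $U_A^{\rm sch}$. Its points over a separable closure of $k$ are schematically dense. They belong to $U(A^{\rm ev})$ by 1.1.2 (b) and (c), so $G\subset U(A^{\rm ev})$. If $k$ is perfect, $U_A$ is smooth, and therefore equals $U(A^{\rm ev})$. This proves Theorem B.

**Corollary 1.2.2** – *The scheme $U_A^{\rm sch}$ is smooth if and only if $1\in T(A)$.*

*Proof.* If $1=\tau(c)$, then $xx^*=\tau(xcx^*)$, so $A$ is even. Conversely, smoothness gives $H(A)=H(A^{\rm ev})$. Then $1\in A^{\rm ev}$, and $1=1\cdot1^*\in T(A)$. ∎

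### 1.3. Examples

1.3.1. If the involution is trivial, then $A^{\rm ev}=\{x:x^2=0\}$.

1.3.2. Let $A=k[G]$ with $g^*=g^{-1}$. By 1.1.2 (b), $A^{\rm ev}$ contains the augmentation ideal. It equals this ideal, since $1\notin T(A)$. We recover Merkurjev's theorem.

1.3.3. Let $A=\mathbf M_n(k)$ with transposition. Then $D(A)$ consists of the matrices with zero row sums and zero column sums. It is spanned by matrices $x$ of rank 1 with $xx^*=0$, so it is even. The Lie algebra in Theorem B consists of the symmetric matrices with zero row sums.

## §2 – The nilpotent case and the unital case

### 2.1. Successive approximation

**Lemma 2.1.1** – *Let $M_1\supset M_2\supset\cdots$ be $*$-subalgebras, zero for large index. Suppose that $M_1M_i\subset M_{i+1}$ and that $xx^*\in T(M_{i+1})$ for $x\in M_i$. Then:*

(a) *Every element of $1+T(M_1)$ has the form $vv^*$ with $v\in1+M_1$.*

(b) *The group $U(M_1)$ is connected.*

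*Proof.* The algebra $M_1$ is nilpotent, so $1+M_1$ is a group. If $a\in M_i$, then
$$(1+a)(1+\tau(a))(1+a)^*=1+aa^*+\tau\big(a+(1+a)a(1+a)^*\big)$$
lies in $1+T(M_{i+1})$. Iteration gives (a).

The map $1+x\mapsto x$ is a homomorphism $U(M_i)\to M_i/M_{i+1}$ with kernel $U(M_{i+1})$. Its image lies in the linear subspace defined by $\tau(x)\in T(M_{i+1})$.

Conversely, let $x$ satisfy this condition. Then $(1+x)(1+x)^*\in1+T(M_{i+1})$. By (a), this element is $vv^*$ with $v\in1+M_{i+1}$, so $v^{-1}(1+x)$ is unitary. The image is therefore the whole subspace, and (b) follows by descending induction. ∎

### 2.2. Nilpotent even algebras

Let $N$ be nilpotent and even. A linear form $\lambda$ on $N$ is called *essential* if it vanishes on $N^2+H(N)$ and if
$$\tau(b)=xx^*\ \Longrightarrow\ \lambda(b)=\lambda(x)^2\qquad(x,b\in N).$$
The essential forms make up an $\mathbf F_2$-vector space $X(N)$. The terminology is adapted from [Se 14, §5.2].

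**Proposition 2.2.1** – (a) *Every element of $1+T(N)$ has the form $vv^*$ with $v\in1+N$.*

(b) *For $\lambda\in X(N)$, the map $1+x\mapsto\lambda(x)$ is a homomorphism $U(N)\to\mathbf Z/2\mathbf Z$. The group $\pi_0(U(N))$ is elementary abelian, and this construction identifies $X(N)$ with its dual.*

*Proof.* Lemma 2.1.1 applies to $M_i=N^{i+1}$. Indeed, if $y\in N^i$, $z\in N$ and $zz^*=\tau(b)$, then $(yz)(yz)^*=\tau(yby^*)$, with $yby^*\in N^{2i+1}\subset N^{i+2}$. Sums of such products are covered by (1.1.1).

Put $P=N/N^2$ and $Q=T(N)/T(N^2)$. The formula
$$\varphi(x)=\tau(x)+xx^*$$
defines a homomorphism of vector groups $\varphi:P\to Q$. Its differential is surjective, so it is smooth and surjective.

Let $h\in1+T(N)$, and choose $x\in N$ with $\varphi(x)=h+1$ in $Q$. With $v=1+x$, we have $v^{-1}h(v^*)^{-1}\in1+T(N^2)$. Lemma 2.1.1 (a) now gives (a).

For $h=1$, the same argument shows that $U(N)\to{\rm Ker}\,\varphi$ is surjective. Its kernel $U(N^2)$ is connected. Hence
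$$\pi_0(U(N))=\pi_0({\rm Ker}\,\varphi),$$
and this group is elementary abelian.

The linear forms $\lambda$ on $N/(N^2+H(N))$ are the forms $\omega\circ\tau$, with $\omega$ linear on $Q$. Such a form is essential if and only if
$$\wp(\lambda)=\omega\circ\varphi.\tag{2.2.2}$$
In that case it maps ${\rm Ker}\,\varphi$ to $\mathbf F_2$. If it vanishes on ${\rm Ker}\,\varphi$, then $\lambda=\mu\circ\varphi$ for an additive polynomial $\mu$, and $\wp(\mu)=\omega$. Comparing degrees gives $\mu=0$, so $\lambda=0$.

Conversely, let $\chi:{\rm Ker}\,\varphi\to\mathbf F_2$ be a character. It extends to an additive polynomial $g$ on $P$, as does any homomorphism to $\mathbf G_a$ from a closed subgroup of a vector group [DG 70, IV, §3, no. 6]. We have $\wp(g)=\mu\circ\varphi$ with $\mu$ additive.

Since $k$ is perfect, we can write $\mu=\omega+\wp(\nu)$, with $\omega$ linear and $\nu$ additive. Replacing $g$ by $g+\nu\circ\varphi$, we get $\wp(g)=\omega\circ\varphi$. The right side has degree $\leqslant2$, so $g$ is linear. Comparing linear parts gives $g=\omega\circ\tau$, and $g$ is essential by (2.2.2). ∎

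### 2.3. Unital even algebras

Let $E$ be an even algebra with unit $e$, and write $e=\tau(c)$. Let $\mathfrak r$ be its radical and $S=E/\mathfrak r$.

The involution permutes the simple factors of $S$. On a stable factor ${\rm End}(V)$ it is adjoint to a nondegenerate symmetric form $b_V$. This form is alternating, because
$$b_V(v,v)=b_V(cv,v)+b_V(v,cv)=0.$$

For $a\in{\rm End}(V)$, put $q_a(v)=b_V(av,v)$. The map $a\mapsto q_a$ identifies ${\rm End}(V)/T({\rm End}\,V)$ with the space of quadratic forms on $V$. The polar form of $q_a$ is $b_V(\tau(a)\,\cdot\,,\cdot)$, and $q_{xax^*}=q_a\circ x^*$.

If $a$ is hermitian, then $q_a=b_V(w,\cdot)^2$ for a unique $w\in V$. Replacing $a$ by $xax^*$ replaces $w$ by $xw$. On a pair of exchanged factors we have $H=T$. We thus get an additive bijection
$$H(S)/T(S)\simeq\bigoplus_{V\ \text{self-dual}}V,\tag{2.3.1}$$
which carries the action $a\mapsto xax^*$ to the natural action of $S$.

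*Definition.* A self-dual simple module $V$ is of *type C* if $q_y\ne0$ on $V$ for some $y\in H(E)$.

Let $\overline H$ be the image of $H(E)$ in $S$. Then $\overline H/T(S)$ is a submodule of (2.3.1). The summands are pairwise non-isomorphic, so:

(2.3.2) *$\overline H/T(S)$ is the sum of the modules of type C.*

If $V$ is not of type C and $h=\tau(a)\in T(E)$, the form $q_a$ on $V$ depends only on $h$. We denote it by $q_V[h]$, and we put $q_V=q_V[e]$. The polar form of $q_V$ is $b_V$.

**Proposition 2.3.3** – (a) *Every invertible element of $T(E)$ has the form $vv^*$ with $v\in E^\times$.*

(b) *The homomorphism $U_E\to U_S$ has connected kernel, and its image is*
$$R_E=\prod_{\{V,V^*\}}\mathbf{GL}(V)\times\prod_{\text{type C}}\mathbf{Sp}(V)\times\prod_{\text{other self-dual }V}\mathbf O(q_V).$$
*Moreover ${\rm Lie}(R_E)=\overline H$.*

*Proof.* Since $xx^*=\tau(xcx^*)$, Lemma 2.1.1 applies to $M_i=\mathfrak r^i$. In particular the kernel $U(\mathfrak r)$ is connected.

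Let $h=\tau(a)$ be invertible. We claim that $\bar v\in S^\times$ lifts to some $v$ with $vv^*=h$ if and only if
$$\bar v\,\bar c\,\bar v^*+\bar a\in\overline H.\tag{2.3.4}$$
The condition is necessary, since $vv^*+h=\tau(vcv^*+a)$. If it holds, any lift $v$ satisfies $vcv^*+a\in H(E)+\mathfrak r$. Then $v^{-1}h(v^*)^{-1}\in e+T(\mathfrak r)$, and Lemma 2.1.1 (a) corrects $v$.

By (2.3.2), condition (2.3.4) means that $\bar v\bar v^*=\bar h$ and that $q_V\circ\bar v^*=q_V[h]$ for each self-dual $V$ not of type C. Over $k$, nondegenerate alternating forms of a given even dimension are isomorphic, and so are nondegenerate quadratic forms. On exchanged factors there is no obstruction. So $\bar v$ exists, which proves (a).

The case $h=e$ gives the image in (b). The last assertion follows from (2.3.2), since ${\rm Lie}\,\mathbf{Sp}(V)=H({\rm End}\,V)$ and ${\rm Lie}\,\mathbf O(q_V)=T({\rm End}\,V)$. ∎

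In particular, the Dickson invariants of the groups $\mathbf O(q_V)$ form a basis of the dual of $\pi_0(U_E)$.

## §3 – The general case

### 3.1. Notations

Put $B=A^{\rm ev}$ and $U=U(B)=U_A$. We may replace $A$ by the algebra obtained from $B$ by adjoining a new unit, since this does not change $U(B)$.

Let $J$ be the radical of $B$, and let $x\in B$ lift the unit of $B/J$. For large $r$, the element $e=(xx^*)^{2^r}$ is a hermitian idempotent lifting this unit. Put
$$f=1+e,\qquad E=eBe,\qquad N=fBf,\qquad Z=eBf.$$
The algebras $E$ and $N$ are even, and $N$ and $Z$ lie in $J$. We apply §2.2 to $N$ and §2.3 to $E$. The simple modules of $E$ are those of $B$.

Let $V$ be self-dual and not of type C. For $z\in Z$ we have $zz^*\in T(E)\cap J$, so the polar form of $q_V[zz^*]$ is zero. Define $w_V(z)\in V$ by
$$q_V[zz^*]=b_V(w_V(z),\cdot)^2.$$
By (1.1.1), the map $w_V:Z\to V$ is $E$-linear. Indeed, the cross term $zz'^*$ lies in $J$ and so acts as zero on $V$.

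*Definition.* Such a module $V$ is of *type B* if $w_V\ne0$, and of *type D* if $w_V=0$.

### 3.2. A fibration over an affine space

Let $K=U(N)\times U_E$ be the subgroup of $U$ formed by the elements commuting with $e$.

**Proposition 3.2.1** – *The elements of $U$ are exactly the products*
$$u=(\alpha+\beta)(1+z+z^*),\qquad\alpha\in f+N,\quad\beta\in E^\times,\quad z\in Z,$$
*such that*
$$\alpha(f+z^*z)\alpha^*=f,\qquad\beta(e+zz^*)\beta^*=e.\tag{3.2.2}$$
*The morphism $p:U\to Z$, $u\mapsto z$, is a torsor under $K$ acting on the left.*

*Proof.* Let $u\in U$. The elements $\alpha=fuf$ and $\beta=eue$ are invertible in $fAf$ and in $E$, as one sees modulo $J$. Put $z=\beta^{-1}euf$. The equation $euu^*f=0$ gives $fue=\alpha z^*$. So $u$ has the stated form, in a unique way.

Since $(1+z+z^*)^2=1+z^*z+zz^*$, such a product is unitary if and only if (3.2.2) holds.

These equations can be solved for every $z$, by 2.2.1 (a) and 2.3.3 (a). Their solutions form a single $K$-orbit. The differential of $p$ at 1 is the map $H(B)\to Z$, $y\mapsto eyf$, which is surjective. So the bijective morphism $K\backslash U\to Z$ is separable. It is therefore an isomorphism, by Zariski's main theorem. ∎

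Since $Z$ is connected, we obtain:

(3.2.3) *The homomorphism $\pi_0(K)\to\pi_0(U)$ is surjective.*

### 3.3. Proof of Theorem C

Let $V$ be of type B or D. Let $g\in\mathbf{Sp}(V)$ be the image of $u$, which is also that of $\beta$. The second equation in (3.2.2) gives
$$q_V(gv)=q_V(v)+b_V(w_V(z),v)^2.\tag{3.3.1}$$

In type D, this says that $g\in\mathbf O(q_V)$. In type B, it says that
$$(v,t)\longmapsto\big(gv,\ t+b_V(w_V(z),v)\big)$$
belongs to $\mathbf{SO}(q_V\perp t^2)$. This is the only $k$-point of that group above $g$, so it depends multiplicatively on $u$. We have thus defined a homomorphism of algebraic groups $\rho:U\to R$. Its kernel lies in $1+J$, and so is unipotent.

We have
$${\rm Lie}(U)=H(B)=H(N)\oplus H(E)\oplus\tau(Z).$$
By 2.3.3, $d\rho$ maps $H(E)$ onto ${\rm Lie}(R_E)$. The quotient ${\rm Lie}(R)/{\rm Lie}(R_E)$ is the sum of the modules $V$ of type B. The map which $d\rho$ induces from $\tau(Z)$ to this sum is $\tau(z)\mapsto(w_V(z))_V$. It is surjective, because the $w_V$ are nonzero $E$-linear maps to non-isomorphic simple modules.

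Hence $\rho$ is smooth and its image contains $R^0$. The image also contains $R_E$, which meets every component of $R$. So $\rho$ is surjective.

Finally, $U^0/({\rm Ker}\,\rho)^0\to R^0$ is an étale isogeny between reductive groups. Its kernel is central and unipotent, hence trivial. This proves Theorem C.

### 3.4. Proof of Theorem D

By §2, the characters of $\pi_0(K)$ are the pairs $\chi=(\lambda,\Sigma)$, where $\lambda\in X(N)$ and $\Sigma$ is a set of modules of type B or D. Here $\Sigma$ stands for the sum of the corresponding Dickson invariants. By (3.2.3), it remains to decide when $\chi$ factors through $\pi_0(U)$.

This happens if and only if there is a locally constant function $\psi:U\to\mathbf Z/2\mathbf Z$ with $\psi(\kappa u)=\chi(\kappa)+\psi(u)$ for $\kappa\in K$. In other words, the $\mathbf Z/2\mathbf Z$-torsor over $Z$ deduced from $p$ by $\chi$ must be trivial. Such torsors are classified by $k[Z]/\wp(k[Z])$.

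**Lemma 3.4.1** – *The class of this torsor is that of the quadratic form*
$$\Phi(z)=\lambda(z^*cz)+\sum_{V\in\Sigma}q_V(w_V(z)).$$

*Proof.* By additivity, we may treat $\lambda$ and each $V$ separately.

Write $\alpha=f+x$ and $xx^*=\tau(b)$ with $b\in N$. The first equation in (3.2.2) says that $x+b+\alpha z^*cz\alpha^*$ is hermitian. Applying $\lambda$, we get
$$\wp(\lambda(x))=\lambda(z^*cz).$$
The function $u\mapsto\lambda(x)$ transforms under $K$ by the character $\lambda$. This gives the first term.

For $V$, put $w=w_V(z)$. By (3.3.1), $g$ is an isometry from $q_V+b_V(w,\cdot)^2$ to $q_V$. The Dickson invariant is the action on the centre of the even Clifford algebra, and the Artin–Schreier class of this centre is the Arf invariant [Kn 91, chap. IV]. The class we seek is therefore the difference of the Arf invariants of the two forms.

Choose coordinates with $q_V=\sum x_iy_i$, and let $(r_i,s_i)$ be the coordinates of $w$. The first form is then
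$$\sum\big(x_iy_i+s_i^2x_i^2+r_i^2y_i^2\big).$$
The difference of the Arf invariants is $\sum r_i^2s_i^2=q_V(w)^2$, which is congruent to $q_V(w)$ modulo $\wp(k[Z])$. ∎

If $\Phi=\wp(g)$, then $g$ has degree $\leqslant1$. Its linear part is that of $\Phi$, namely zero. So the torsor is trivial if and only if $\Phi=0$. This proves Theorem D.

## §4 – Stabilizers of tensors of degree $\leqslant2$

### 4.1. Statement

Let $W$ be a finite-dimensional vector space, with dual $W'$. As in [Se 14, §1.4], consider a family consisting of vectors, bilinear forms and quadratic forms on $W$ or $W'$, of endomorphisms of $W$, and of subspaces of $W$. Let $G\subset\mathbf{GL}(W)$ be its *reduced* stabilizer. For example, $G$ may be the reduced centralizer of any subset of an orthogonal or symplectic group.

**Theorem 4.1.1** – *There is an algebra with involution $A$, constructed below, and a smooth surjective homomorphism $U_A\to G$ whose kernel is a vector group.*

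**Corollary 4.1.2** – *The Lie algebra of $G$ is the image of $H(A^{\rm ev})$. The quotient of $G^0$ by its unipotent radical is given by Theorem C, and $\pi_0(G)$ is given by Theorem D.*

### 4.2. Proof of Theorem 4.1.1

We may assume that the family is finite and contains the polar forms of its quadratic forms. We may also replace each vector $v$ by $v\otimes v$, since this does not change the $k$-points of the stabilizer.

Let $C={\rm End}(W)\times{\rm End}(W)^{\rm opp}$, with the exchange involution. Its unitary group is $\mathbf{GL}(W)$. The first factor acts on $W$ and the second on $W'$.

Let $A_0$ be the set of $x\in C$ such that each of $y=x$ and $y=x^*$ has the following properties:

- it commutes with the given endomorphisms;
- it preserves the given subspaces;
- it satisfies $b(yv,w)=b(v,y^*w)$ for the given bilinear forms $b$.

This is a unital $*$-subalgebra. Its unitary elements are the automorphisms fixing all members of the family other than the quadratic forms.

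Let $q_i$ be the quadratic forms, defined on $W_i\in\{W,W'\}$. Let $M$ be the direct sum of the spaces of bilinear forms on the $W_i$. It is an $A_0$-bimodule by
$$(xmy)(v,w)=m(x^*v,yw).$$
Choose $\gamma=(\gamma_i)\in M$ with $\gamma_i(v,v)=q_i(v)$.

Put $A=A_0\oplus M$, with $M^2=0$. The formula $\iota(x+m)=x^*+m^{\rm t}$, where t denotes transposition, defines an involution of $A$. The element $\gamma+\gamma^{\rm t}$ is central, because the polar forms belong to the family. Hence
$$y^\sharp=(1+\gamma)\,\iota(y)\,(1+\gamma)$$
is also an involution, and we equip $A$ with it.

An element $x+m$ is unitary for $\sharp$ if and only if
$$x^*x=1\qquad\text{and}\qquad x^*\gamma x+\gamma=n+n^{\rm t},\quad\text{where }n=x^*m.$$
The second equation has a solution $n$ exactly when its left side is alternating, that is, when $x$ fixes the $q_i$. The solutions then form a torsor under the vector group of symmetric elements of $M$.

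This description holds over every commutative $k$-algebra. So the inverse image of $G$ in $U_A^{\rm sch}$ is a torsor over $G$ under this vector group. It is smooth and contains all the $k$-points of $U_A^{\rm sch}$, so it is $U_A$. ∎

## §5 – Group algebras with involution

### 5.1. The groups

Let $n>m>2$, and put
$$G_1=\langle x,y,z\mid z=[y,x],\ x^{2^n}=y^{2^m}=z^4=1,\ z^x=z^y=z^{-1}\rangle,$$
$$G_2=\langle a,b,c\mid c=[b,a],\ a^{2^n}=b^{2^m}=c^4=1,\ c^a=c^{-1},\ c^b=c\rangle.$$
These groups have order $2^{n+m+2}$ and are not isomorphic, but $\mathbf F_2[G_1]\simeq\mathbf F_2[G_2]$ by [GMR 22].

In $G_2$, put $x=a$ and $y=a^{-1}b$. Each of the two groups is then generated by elements $x,y$ which invert its derived subgroup. Their squares are therefore central.

### 5.2. An invariant

Let $G$ be either group, $k$ any field of characteristic 2, and $A=k[G]$. Let $\mathfrak c$ be the commutator ideal, so that $A/\mathfrak c=k[G^{\rm ab}]$. This quotient is free over its subalgebra $L=k[x^2,y^2]$, with basis $1,x,y,xy$.

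The element $\zeta=xy+yx$ is central and generates $\mathfrak c$. Since $G'$ is cyclic of order 4, the annihilator of $\zeta$ is $\mathfrak c^3$, and $\mathfrak c/\mathfrak c^2$ is free of rank 1 over $A/\mathfrak c$.

If $\eta$ is any central generator of $\mathfrak c$, then $\eta^*=\theta\eta$ for a unit $\theta$. The class $\theta(\eta)$ of this unit in $A/\mathfrak c$ is well defined. For instance, $\zeta^*=(x^2y^2)^{-1}\zeta$.

**Lemma 5.2.1** – *We have $\theta(\eta)=(xy)^{-2}\,\bar u^*\bar u^{-1}$ for some $\bar u\in L^\times$.*

*Proof.* Write $\eta=\zeta u$, with $u$ a unit. Since $\eta$ is central, $u$ commutes with $A$ modulo $\mathfrak c^3$. Write
$$u\equiv u_0+u_1x+u_2y+u_3xy\pmod{\mathfrak c},$$
where the $u_i$ are polynomials in $x^2,y^2$. Then
$$ux+xu\equiv\zeta(u_2+u_3x),\qquad uy+yu\equiv\zeta(u_1+u_3y)\pmod{\mathfrak c^2}.$$
So $u_1,u_2,u_3$ vanish in $A/\mathfrak c$, and the class $\bar u$ of $u$ lies in $L$. The formula for $\zeta^*$ now gives the lemma. ∎

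### 5.3. Proof of Theorem E

For $G_2$, the element $\theta(\zeta)=b^{-2}$ has order $2^{m-1}$.

For $G_1$, map $L$ onto $k[s]/(s+1)^{2^{n-1}}$ by $x^2\mapsto s$ and $y^2\mapsto1$. The involution of this algebra is trivial modulo $(s+1)^2$. By the lemma, the image of every $\theta(\eta)$ is congruent to $s$ modulo $(s+1)^2$. It therefore has order $2^{n-1}$.

The least order of $\theta(\eta)$ is thus different for the two groups. It is an invariant of the algebra with involution, so Theorem E follows.

*Remark.* Only the restriction of the involution to the centre enters the definition of $\theta$. So the two involutions do not correspond even up to an inner automorphism.

## §6 – Complements

### 6.1. Perfect fields

If $k$ is perfect, the elements $e$ and $c$ can be chosen over $k$. Theorems C and D are then compatible with the Galois action, and they describe $R$ and $\pi_0(U_A)$ as $k$-groups. For $k=\mathbf F_q$, Lang's theorem gives
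$$|U_A(\mathbf F_q)|=|\pi_0(U_A)(\mathbf F_q)|\cdot|R^0(\mathbf F_q)|\cdot q^{\dim H(A^{\rm ev})-\dim R}.$$

### 6.2. Every component group occurs

Let $k$ be perfect, and let $Y$ be a finite étale $k$-group killed by 2. Then $Y$ is the group of fixed points of a bijective Frobenius-semilinear map $F$ on a $k$-vector space $P$. Choose a symmetric bilinear map $\mu:P\times P\to P$ with $\mu(v,v)=Fv$.

On $N=P\times P$, put
$$(v,w)(v',w')=(0,\mu(v,v')),\qquad(v,w)^*=(v,w+v).$$
In $A=k\oplus N$, the element $1+(v,w)$ is unitary if and only if $Fv=v$. Hence $\pi_0(U_A)\simeq Y$.

### 6.3. The orthogonal factors for a finite group

Let $k$ be algebraically closed and $A=k[G]$. By 1.3.2, a nontrivial self-dual simple module $V$ is of type C if and only if $b_V(sv,v)\ne0$ for some $v\in V$ and some $s\in G$ of order 2.

This is the known criterion for the projective cover of $V$ to carry a nondegenerate invariant quadratic form. By [GM 19], the self-dual projective indecomposable modules without such a form are as numerous as the real classes of odd order $>1$ which are inverted by no involution. This is therefore the number of orthogonal factors of $R$.

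For $G=\mathbf{SL}_2(\mathbf F_5)$ the number is 3, in agreement with [Se 14, 5.5.22].

### 6.4. Two questions

(6.4.1) *Is a finite $2$-group determined by $\mathbf F_2[G]$ with its involution?* Theorem E removes the examples of [GMR 22], but proves nothing in general. See [BB 20] for the corresponding question about unitary groups.

(6.4.2) *Does an anisotropic involution of the first kind on a central simple algebra stay anisotropic over every extension of odd degree?* This is the strong form of the descent theorem of [BL 90]. It is known for Galois extensions [No 26]. The methods above concern the radical of $A$, and they give no information on it.

## References

[BB 20] Z. Balogh & V. Bovdi, *The isomorphism problem of unitary subgroups of modular group algebras*, Publ. Math. Debrecen **97** (2020), 27–39.

[BL 90] E. Bayer-Fluckiger & H.W. Lenstra, Jr, *Forms in odd degree extensions and self-dual normal bases*, Amer. J. Math. **112** (1990), 359–373.

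[BW 12] P.A. Brooksbank & J.B. Wilson, *Computing isometry groups of Hermitian maps*, Trans. Amer. Math. Soc. **364** (2012), 1975–1996.

[Ch 18] S. Cho, *A uniform construction of smooth integral models and a conjectural recipe for computing local densities*, Int. Math. Res. Not. (2018), 3870–3907.

[DG 70] M. Demazure & P. Gabriel, *Groupes algébriques*, Masson and North-Holland, 1970.

[GM 19] R. Gow & J. Murray, *Quadratic principal indecomposable modules and strongly real elements of finite groups*, Proc. Amer. Math. Soc. **147** (2019), 2783–2796.

[GMR 22] D. García-Lucas, L. Margolis & Á. del Río, *Non-isomorphic 2-groups with isomorphic modular group algebras*, J. reine angew. Math. **783** (2022), 269–274.

[GY 00] W.T. Gan & J.-K. Yu, *Group schemes and local densities*, Duke Math. J. **105** (2000), 497–524.

[Kn 91] M.-A. Knus, *Quadratic and Hermitian Forms over Rings*, Springer-Verlag, 1991.

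[No 26] A.-H. Nokhodkar, *A Galois-type Springer theorem for hermitian and generalized quadratic forms*, arXiv:2611.06177.

[QSS 79] H.-G. Quebbemann, W. Scharlau & M. Schulte, *Quadratic and Hermitian forms in additive and abelian categories*, J. Algebra **59** (1979), 264–289.

[Se 14] J-P. Serre, *Bases normales autoduales et groupes unitaires en caractéristique 2*, Transformation Groups **19** (2014), 643–698; arXiv:1401.4954.

[Wa 73] C.T.C. Wall, *On the classification of Hermitian forms III. Complete semilocal rings*, Invent. Math. **19** (1973), 59–71.
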